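\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ne}{N_{\mathrm e}}
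\newcommand{\Nh}{N_{\mathrm h}}
\newcommand{\nB}{n_{\mathrm B}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\dM}{\,d_M}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\title{Low-Temperature Free Energy and Spin Polarization\\
of the Quantum Hall Ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the leading low-temperature thermodynamics of spin-\(1/2\)
electrons in a single Landau level at filling factor one, interacting
through the unscreened Coulomb potential.  Uniformly in the Zeeman energy
\(h\geq0\), the free energy per electron above the ground state is
\[
 -\frac{\Li(e^{-\beta h})}{2D\beta^2}+o(\beta^{-2}),
\]
where \(D|q|^2\) is the energy of a long-wavelength magnon.  The spin
polarization and the time-dependent transverse spin correlations are also
those of an ideal Bose gas.  This behaviour has been expected since the
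work of Read and Sachdev \cite{ReadSachdev1995} and of Kasner and
MacDonald \cite{KasnerMacDonald1996}.  A Landau level has no localized
orthonormal basis, and our proof does not decouple the system into boxes.
It bounds the magnon interaction in the Gibbs state by means of a
coercivity estimate for the transfer of charge and the positivity of a
fermion determinant.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A strong magnetic field confines a two-dimensional electron gas to one
Landau level and makes its kinetic energy constant.  If there is exactly
one electron per orbital, the Coulomb repulsion aligns all spins, even
without a Zeeman term.  This itinerant magnet is the \emph{quantum Hall
ferromagnet}.  Its eigenstates with one reversed spin, the magnons, were
found by Bychkov, Iordanskii and Eliashberg \cite{Bychkov1981} and by
Kallin and Halperin \cite{KallinHalperin1984}.  Its charged excitations
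include the spin textures known as skyrmions \cite{Sondhi1993}.  After the
spin polarization had been measured by nuclear magnetic resonance
\cite{Barrett1995}, its temperature dependence was calculated from a
continuum field theory \cite{ReadSachdev1995}, from resummed perturbation
theory \cite{KasnerMacDonald1996}, and by diagonalizing small systems
\cite{KasnerPalaciosMacDonald}.  The expectation which emerged is that
independent magnons govern the lowest temperatures.

The one-magnon spectrum does not suffice to justify this expectation.  A
Gibbs state contains a positive density of reversed spins.  Each magnon
is a pair of an electron and a hole, so magnons obey Bose statistics only
approximately.  They can exchange partners, dissociate, or combine into
charged textures, and the resulting charges interact at long range.

Rigorous spin-wave theory has been developed for localized spins.  The
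leading free energy of the quantum Heisenberg ferromagnet was derived by
Correggi, Giuliani and Seiringer in three dimensions
\cite{CorreggiGiulianiSeiringer2015}, and by Napi\'orkowski and Seiringer
in one dimension \cite{NapiorkowskiSeiringer2021}.  In two dimensions the
upper bound is in \cite{NapiorkowskiSeiringer2021} and the lower bound is
due to Klippel \cite{Klippel2026a}.  His extension to long-range exchange
and a Zeeman field \cite{Klippel2026b} is the result closest to ours.
Recent preprints also establish spontaneous magnetization and Bloch's law
in three dimensions \cite{OpenAI2026a,OpenAI2026b}.  The free-energy
proofs begin by dropping the nonnegative bonds between disjoint boxes.
That step has no direct counterpart in a Landau level, which admits no
orthonormal basis of well-localized orbitals \cite{Thouless1984}.  Spin
models also have no charge fluctuations.  We know of no earlier proof of
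the low-temperature law for the electron system, even as to its order of
magnitude.

We now define the model.  Take the magnetic length as the unit, and
consider a square torus of side \(L\) with \(M=L^2/(2\pi)\) flux quanta.
Put \(\Lambda=(2\pi/L)\Z^2\).  A Landau level is a space
\(\fh\cong\mathbb C^M\) with Landau-gauge basis
\((\varphi_j)_{j\in\Z/M\Z}\).  For \(q=(2\pi/L)(k,l)\in\Lambda\), the
magnetic translation \(T_q\) is the unitary operator
\begin{equation}
 T_q\varphi_j=e^{\ii\pi k(2j+l)/M}\varphi_{j+l}.
 \label{eq:translation}
\end{equation}
The compression of \(e^{\ii q\cdot x}\) to the level of index
\(N\geq0\) is \(\mathsf L_N(|q|^2/2)e^{-|q|^2/4}T_q\), with
\(\mathsf L_N\) the Laguerre polynomial; see
\cite{YoshiokaHalperinLee1983,GirvinMacDonaldPlatzman1986}.  At filling
factor one the Hilbert space is
\(\cH_M=\bigwedge^M(\fh\otimes\mathbb C^2)\).  Let \(c_{j\up},c_{j\dn}\)
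be the annihilation operators.  For an operator \(A\) on \(\fh\), set
\[
 Q(A):=\sum_{i,j}A_{ij}
 \bigl(c_{i\up}^*c_{j\up}+c_{i\dn}^*c_{j\dn}\bigr)-\tr A.
\]
The Hamiltonian is
\begin{equation}
 H:=\frac1{2L^2}\sum_{q\in\Lambda\setminus\{0\}}v(q)\,Q(T_q)^*Q(T_q).
 \label{eq:hamiltonian}
\end{equation}
We assume that \(v\) is radial and continuous on \(\R^2\setminus\{0\}\),
and that
\begin{equation}
 0\leq v(q)\leq C|q|^{-1}e^{-|q|},\qquad \liminf_{q\to0}v(q)>0.
 \label{eq:assumption}
\end{equation}
The principal example is
\begin{equation}
 v(q)=\frac{2\pi}{|q|}\,\mathsf L_N(|q|^2/2)^2e^{-|q|^2/2}.
 \label{eq:coulomb}
\end{equation}
In this case \(H\) is, up to an additive constant on \(\cH_M\), the
periodic Coulomb interaction in a neutralizing background, projected onto
the level \(N\).  The usual form factors for screening and for the
thickness of the layer are also allowed by \eqref{eq:assumption}.

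Every \(Q(A)\) annihilates the state with all spins up, so the
ground-state energy is zero.  With \(p\wedge q=p_1q_2-p_2q_1\), the
magnon dispersion in infinite volume is
\begin{equation}
 \varepsilon(q)=\int_{\R^2}v(p)\bigl(1-\cos(p\wedge q)\bigr)
 \frac{dp}{(2\pi)^2}=D|q|^2+O(|q|^4),
 \qquad D:=\frac1{16\pi^2}\int_{\R^2}v(p)|p|^2\,dp.
 \label{eq:dispersion}
\end{equation}
Let \(N_\dn\) count the down spins.  At inverse temperature \(\beta\) and
Zeeman energy \(h\geq0\), write
\[
 Z:=\Tr_{\cH_M}e^{-\beta(H+hN_\dn)},\qquad
 f_M(\beta,h):=-\frac{\log Z}{\beta M},\qquad
 m_M(\beta,h):=1-\frac{2\,\omega(N_\dn)}M,
\]
where \(\omega\) is the Gibbs state.  These are the partition function,
the free energy per electron, and the spin polarization.  The volume is
always sent to infinity first.  Our statements apply to all limit points
as \(M\to\infty\), so we do not need the existence of this limit.

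\begin{theorem}[Free energy of the quantum Hall ferromagnet]
\label{thm:free-energy}
Assume \eqref{eq:assumption}, and let \(\Li(x)=\sum_{k\geq1}x^k/k^2\).
Then
\begin{equation}
 \lim_{\beta\to\infty}\ \sup_{h\geq0}\ \limsup_{M\to\infty}
 \left|\beta^2f_M(\beta,h)+\frac{\Li(e^{-\beta h})}{2D}\right|=0.
 \label{eq:main-free-energy}
\end{equation}
\end{theorem}

\begin{theorem}[Spin polarization]
\label{thm:polarization}
Assume \eqref{eq:assumption}.  Let \(h=h(\beta)\) be such that
\(\beta h\) stays bounded and \((\beta/\log\beta)^{3/2}h\to\infty\) as
\(\beta\to\infty\).  Then
\begin{equation}
 \lim_{\beta\to\infty}\ \limsup_{M\to\infty}
 \left|\frac{\beta D\,\bigl(m_M(\beta,h)-1\bigr)}
 {\log(1-e^{-\beta h})}-1\right|=0.
 \label{eq:main-polarization}
\end{equation}
\end{theorem}

Both formulas are those of free bosons with energy \(D|q|^2+h\), the area
per electron being \(2\pi\).  For the Coulomb interaction in the lowest
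level, \(D=\frac14\sqrt{\pi/2}\), and the zero-field free energy is
\[
 -\frac{\sqrt2\,\pi^{3/2}}{3\beta^2}+o(\beta^{-2}).
\]
Read and Sachdev computed the polarization in two large-\(N\)
approximations, with spin stiffness \(D/(4\pi)\)
\cite[Eqs.~(3) and (4)]{ReadSachdev1995}.  At fixed \(\beta h\) these
differ already at order \(\beta^{-1}\).  Theorem~\ref{thm:polarization}
agrees with the \(\mathrm{SU}(\infty)\) formula.

Corollary~\ref{cor:remainder} gives a rate in
\eqref{eq:main-free-energy}.  Theorem~\ref{thm:dynamics} shows that
thermal magnons have the Bose momentum distribution and propagate freely
for times of order \(\beta\).  We do not treat disorder, mixing of Landau
levels, or the polarization in fields weaker than those of
Theorem~\ref{thm:polarization}.

The proof starts from the equation of motion of a magnon operator.  It
consists of a free term and an interaction term, and the latter contains
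a density mode \(Q(T_p)\).  Since \(H\) is a sum of squares of these
modes, the interaction term gains the square root of the energy per
electron.  The energy--entropy balance inequalities
\cite{FannesVerbeure1977} then force the momentum distribution to be
close to the Bose function.  Their use for an upper bound on the
polarization parallels Roepstorff's argument for the Heisenberg model
\cite{Roepstorff1977}.  The opposite bound is the harder one, and it
requires two further estimates.

The first, Theorem~\ref{thm:transfer}, uses the energy to bound the
operator which carries an electron from one coherent state to another.
Combined with an identity for the total spin of a block, it shows that
the spins in the block are almost parallel.  For lattice spins this role
is played by a path comparison with the complete graph, whose Hamiltonian
is a function of the total spin
\cite{CorreggiGiulianiSeiringer2015,Klippel2026a}.  We adapt that
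comparison by replacing transpositions of sites with reflections of
\(\fh\), which do not require orthogonal orbitals.

The second, Proposition~\ref{prop:domination}, excludes rare regions in
which the spins are parallel but point away from the field.  It rests on
the fact that the auxiliary-field determinant of a half-filled system is
a squared modulus.  This positivity is well known for the Hubbard model
\cite{Hirsch1985} and for Landau levels \cite{Ippoliti2018}, and it is
closely related to spin reflection positivity
\cite{Lieb1989,KuboKishi1990}.  The idea of bounding correlations
separately for each auxiliary field comes from gauge theory
\cite{Weingarten1983,VafaWitten1984}.  Once the polarization is known,
integration in the field gives the free energy, including at \(h=0\).

\section{Spin flips, density modes, and the interaction term}
\label{sec:interaction}

This section isolates a function \(r(q)\) which measures the failure of
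the magnon of momentum \(q\) to move freely.  We first collect the
one-particle facts we need.  We then derive two inequalities which relate
\(r(q)\) to the momentum distribution.

Constants \(C,c>0\) depend only on \(v\), unless a subscript indicates
otherwise.  An estimate holds \emph{for large \(M\)} if it holds beyond a
threshold which may depend on \(v\), \(\beta\), \(h\), and the block
length \(\ell\) introduced later.  For operators on \(\fh\), the symbols
\(\|\cdot\|\), \(\|\cdot\|_2\), \(\|\cdot\|_1\) denote the operator,
Hilbert--Schmidt, and trace norms.  We put
\[
 b:=\beta h,\qquad \kappa:=1+b^{-1},\qquad \nB(x):=(e^x-1)^{-1},
\]
and we assume \(b>0\) in all statements about the Gibbs state.

\subsection{Magnetic translations and coherent states}

Formula \eqref{eq:translation} gives
\begin{equation}
 T_pT_q=e^{\ii p\wedge q/2}T_{p+q},\qquad T_q^*=T_{-q},\qquad
 T_aT_qT_a^*=e^{\ii a\wedge q}T_q.
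 \label{eq:weyl}
\end{equation}
If \(q\in L\Z^2\), then \(T_q=\pm I\); otherwise \(\tr T_q=0\).  A shift
of \(q\) by \(L\Z^2\) changes \(T_q\) at most by a sign.  The operators
\(M^{-1/2}T_q\), with \(q\) in \(\cB:=\Lambda\cap(-L/2,L/2]^2\), form an
orthonormal basis for the Hilbert--Schmidt inner product.

Let \(d_Mq\) be the measure which gives mass \(1/M\) to each point of
\(\Lambda\).  Integrals against it are Riemann sums for \(dq/(2\pi)\),
and \(L^1\) and \(L^2\) norms refer to this measure.  Define
\[
 \widehat F(q):=\tr(T_q^*F),\qquad
 \Op(\phi):=\int\phi(q)T_q\dM q.
\]
Then \(F=\int_{\cB}\widehat F(q)T_q\dM q\) and
\(\|\Op(\phi)\|\leq\|\phi\|_{L^1}\).  If the support of \(\phi\) has
diameter less than \(L\), then also \(\|\Op(\phi)\|_2=\|\phi\|_{L^2}\).

\begin{lemma}
\label{lem:coherent}
For \(\phi\in C_c^\infty(\R^2)\), one has
\(\|\Op(\phi(\cdot-a))\|_1\leq C_\phi\) for all \(M\) and all
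\(a\in2\Lambda\).  For large \(M\) there is a unit vector \(u\in\fh\)
such that \(\gamma(q):=|\langle u,T_qu\rangle|\) satisfies
\begin{equation}
 \gamma(q)\leq Ce^{-|q|^2/4},\qquad
 \bigl|\gamma(q)-e^{-|q|^2/4}\bigr|\leq Ce^{-cL^2},
 \qquad q\in\cB.
 \label{eq:coherent-overlap}
\end{equation}
\end{lemma}

\begin{proof}
The statement concerns only the matrices \eqref{eq:translation}, so we
may realize \(\fh\) as the lowest Landau level.  For \(x\in\R^2\), let
\(\Pi_x=\Op(e^{-|q|^2/4-\ii q\cdot x})\).  Fourier inversion on the torus
gives \(\langle\psi,\Pi_x\psi\rangle=2\pi|\psi(x)|^2\).  Thus \(\Pi_x\)
is nonnegative and has rank at most one.  Only \(q\in L\Z^2\) contributes
to its trace, so \(\tr\Pi_x=1+O(e^{-cL^2})\).

Write \(\phi(q)e^{|q|^2/4}=\int g(x)e^{-\ii q\cdot x}dx\) with a Schwartz
function \(g\).  Then \(\Op(\phi)=\int g(x)\Pi_x\,dx\) has trace norm at
most \(C\int|g|\).  By \eqref{eq:weyl},
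\(\Op(\phi(\cdot-a))=T_{a/2}\Op(\phi)T_{a/2}\), which proves the first
claim.  For the second, let \(u\) span the range of \(\Pi_0\).  Then
\[
 (\tr\Pi_0)\langle u,T_qu\rangle=\tr(\Pi_0T_q)
 =e^{-|q|^2/4}+\sum_{k\in\Z^2\setminus\{0\}}\pm e^{-|q+Lk|^2/4}.
\]
For \(q\in\cB\) and \(k\ne0\), one has \(|q+Lk|\geq cL|k|\) and
\((q_i+Lk_i)^2\geq q_i^2+L^2|k_i|(|k_i|-1)\).  These bounds give
\eqref{eq:coherent-overlap}.
\end{proof}

We call the vectors \(u_a:=T_au\), \(a\in\Lambda\), coherent states.

\subsection{The equation of motion of a magnon}

For operators \(A,F\) on \(\fh\), put
\[
 \Ne(A):=\sum_{i,j}A_{ij}c_{i\dn}^*c_{j\dn},\qquad
 \Nh(A):=\sum_{i,j}A_{ij}c_{j\up}c_{i\up}^*,\qquad
 S(F):=\sum_{i,j}F_{ij}c_{i\up}^*c_{j\dn}.
\]
The first two count down-spin electrons and up-spin holes.  They are
nonnegative for \(A\geq0\), and \(Q=\Ne-\Nh\).  The third annihilates a
magnon.  The singular value decomposition gives
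\(\|Q(A)\|\leq2\|A\|_1\).  The anticommutation relations give
\begin{gather}
 [Q(A),Q(B)]=Q([A,B]),\qquad [Q(A),S(F)]=S([A,F]),
 \label{eq:Q-commutators}\\
 [S(F),S(B)^*]=\tr(FB^*)-\Nh(FB^*)-\Ne(B^*F).
 \label{eq:S-commutator}
\end{gather}
For a unitary \(U\) on \(\fh\), let
\(\cR(U):=(\det U)^{-1}\Gamma(U\otimes I)\), where \(\Gamma\) is second
quantization.  This is a unitary representation, and
\[
 \cR(e^{\ii A})=e^{\ii Q(A)},\qquad
 \cR(U)Q(A)\cR(U)^*=Q(UAU^*).
\]
The second formula holds also for \(\Ne\), \(\Nh\), and \(S\).

Abbreviate \(Q_q=Q(T_q)\), \(S_q=S(T_q)\), and
\(\|X\|_\omega=\omega(X^*X)^{1/2}\).  Note that
\(\|YX\|_\omega\leq\|Y\|\|X\|_\omega\).  We shall study
\[
 \rho:=\frac{\omega(N_\dn)}M,\qquad
 E:=\frac{\omega(H)}M,\qquad
 n(q):=\frac{\|S_q\|_\omega^2}M,\qquad
 s(q):=\frac{\|Q_q\|_\omega^2}M,
\]
and we write \(m=1-2\rho\).  The functions \(n\) and \(s\) are
\(L\Z^2\)-periodic.  Moreover, \(n>0\) because \(\omega\) is faithful,
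and \(s(0)=0\) because \(Q(I)=0\) on \(\cH_M\).  With the convention
\(v(0)=0\),
\begin{equation}
 \int v(p)s(p)\dM p=4\pi E.
 \label{eq:energy-sum}
\end{equation}

The Gibbs state is invariant under the inversion
\(\varphi_j\mapsto\varphi_{-j}\), which maps \(T_q\) to \(T_{-q}\).  It
is also invariant under every \(\cR(T_a)\).  By \eqref{eq:weyl}, its
expectations therefore conserve momentum modulo \(L\Z^2\).  Consequently,
\(\omega(\Ne(A))=\omega(\Nh(A))=\rho\tr A\), and
\begin{equation}
 \|S(F)\|_\omega^2=\int_{\cB}|\widehat F(q)|^2n(q)\dM q,\qquad
 \|Q(F)\|_\omega^2=\int_{\cB}|\widehat F(q)|^2s(q)\dM q.
 \label{eq:plancherel}
\end{equation}
For unit vectors \(w,w'\), one has
\(S(\kb{w'}{w})=c_\up^*(w')c_\dn(w)\), whose \(\omega\)-norm is at most
\(\sqrt\rho\).  Hence
\begin{equation}
 \|S(B)\|_\omega\leq\sqrt\rho\,\|B\|_1.
 \label{eq:one-magnon-bound}
\end{equation}
For \(F=\kb{u}{u_a}\), one has \(|\widehat F(q)|=\gamma(q+a)\).  Thus
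\eqref{eq:coherent-overlap}, \eqref{eq:plancherel}, and
\eqref{eq:one-magnon-bound} imply
\begin{equation}
 \int_{\cB}\gamma(q)^2n(q)\dM q\leq\rho,\qquad
 \sup_{a\in\Lambda}\int_{|q-a|\leq1}n(q)\dM q\leq C\rho.
 \label{eq:local-sum-rule}
\end{equation}

Set \(\sigma=\sigma(p,q):=2\sin(p\wedge q/2)\) and
\(\tau(p,q):=M^{-1}\omega(Q_p^*S_q^*S_{p+q})\).  Define
\begin{gather*}
 \varepsilon_M(q):=\frac1{4\pi}\int v(p)\sigma^2\dM p,\qquad
 \lambda(q):=\beta\varepsilon_M(q)+b,\\
 r_1(q):=\frac1{2\pi}\int v(p)\sigma^2n(p+q)\dM p,\qquad
 r_2(q):=\frac{\ii}{2\pi}\int v(p)\sigma\,\tau(p,q)\dM p.
\end{gather*}
The interaction term is \(r:=r_1+r_2\).  By \eqref{eq:assumption},
\(\varepsilon_M\to\varepsilon\) locally uniformly.  Since
\(|\sigma|\leq|p||q|\), the second bound in \eqref{eq:local-sum-rule}
gives
\begin{equation}
 0\leq r_1(q)\leq C\rho|q|^2.
 \label{eq:r1-bound}
\end{equation}

Let \((\Psi_j)\) be an orthonormal eigenbasis of \(K:=\beta H+bN_\dn\),
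with eigenvalues \(K_j\).  The spectral measure of the magnon of momentum
\(q\) is
\[
 \mu_q:=\frac1{MZ}\sum_{j,k}e^{-K_k}
 |\langle\Psi_j,S_q\Psi_k\rangle|^2\,\delta_{K_k-K_j}.
\]
In the next lemma we suppress the argument \(q\).

\begin{lemma}
\label{lem:balance}
The number \(r\) is real, and
\begin{equation}
 \int d\mu_q=n,\qquad \int e^x\,d\mu_q=n+m,\qquad
 \int x\,d\mu_q=\lambda n-\beta r.
 \label{eq:moments}
\end{equation}
Furthermore,
\begin{align}
 \lambda n-n\log(1+m/n)&\leq\beta r,
 \label{eq:balance-upper}\\
 m\log(1+m/n)&\leq\lambda m+\beta r_1.
 \label{eq:balance-lower}
\end{align}
\end{lemma}

\begin{proof}
Equations \eqref{eq:weyl} and \eqref{eq:Q-commutators} give
\([Q_p,S_q]=\ii\sigma S_{p+q}\), and hence
\[
 [Q_p^*Q_p,S_q]
 =\ii\sigma Q_{-p}S_{q+p}-\ii\sigma Q_pS_{q-p}-\sigma^2S_q.
\]
Summing over \(p\) and using that \(v\) is even, we obtain
\begin{equation}
 [H,S_q]=-\varepsilon_M(q)S_q
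 +\frac{\ii}{2\pi}\int v(p)\sigma\,Q_p^*S_{p+q}\dM p.
 \label{eq:motion}
\end{equation}
Since \(S_q^*Q_p^*=Q_p^*S_q^*-\ii\sigma S_{p+q}^*\), it follows that
\begin{equation}
 M^{-1}\omega(S_q^*[H,S_q])=-\varepsilon_Mn+r_1+r_2.
 \label{eq:first-commutator}
\end{equation}
Together with \([N_\dn,S_q]=-S_q\), this is the third identity in
\eqref{eq:moments}.  In particular, \(r\) and \(r_2\) are real.  The
first identity is the definition of \(n\).  The second follows from
\(\int e^xd\mu_q=M^{-1}\omega(S_qS_q^*)\) and \eqref{eq:S-commutator}.

Next, take the adjoint of \eqref{eq:motion}, multiply by \(S_q\) on the
left, and commute \(S_q\) past \(S_{p+q}^*\).  As \(r_2\) is real,
\begin{equation}
 M^{-1}\omega(S_q[H,S_q^*])=\varepsilon_M(n+m)-r_2
 +\frac{\ii}{2\pi M}\int v(p)\sigma\,
 \omega\bigl([S_q,S_{p+q}^*]Q_p\bigr)\dM p.
 \label{eq:second-commutator}
\end{equation}
Only \(p\notin L\Z^2\) contributes.  For these \(p\), formula
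\eqref{eq:S-commutator} reads
\[
 [S_q,S_{p+q}^*]
 =-\cos(p\wedge q/2)\,(\Ne+\Nh)(T_{-p})+\frac{\ii\sigma}2Q_p^*.
\]
Add \eqref{eq:first-commutator} and \eqref{eq:second-commutator}.  The
contribution of the cosine is odd in \(q\).  By inversion symmetry, all
other terms in the resulting equation are even, so this contribution
vanishes.  The term with \(Q_p^*\) contributes
\(-(4\pi)^{-1}\int v\sigma^2s\dM p\leq0\).  Including the Zeeman term, we
find
\begin{equation}
 \int x(e^x-1)\,d\mu_q
 =M^{-1}\omega\bigl(S_q^*[K,S_q]+S_q[K,S_q^*]\bigr)
 \leq\lambda m+\beta r_1.
 \label{eq:double-commutator}
\end{equation}
Finally, Jensen's inequality for the probability measure \(\mu_q/n\)
gives
\[
 \int x\,d\mu_q\leq n\log(1+m/n),\qquad
 \int xe^x\,d\mu_q\geq(n+m)\log(1+m/n).
\]
The first inequality is \eqref{eq:balance-upper}.  Inserting both in
\eqref{eq:double-commutator} proves \eqref{eq:balance-lower}.
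\end{proof}

\section{A coercivity estimate for the transfer of charge}
\label{sec:transfer}

By \eqref{eq:energy-sum}, the energy controls density fluctuations
directly only where \(v\) is not small.  The operator which moves an
electron over a distance \(|a|\) involves momenta of size \(|a|\), where
\(v\) is exponentially small and may vanish.  We show that the energy
controls this operator nevertheless, with a quadratic loss.

\begin{theorem}[Charge-transfer estimate]
\label{thm:transfer}
There are constants \(C\) and \(M_0\), depending only on \(v\), such that
for all \(M\geq M_0\), all \(\beta,b>0\), and all \(a,a'\in\Lambda\),
\begin{equation}
 \bigl\|Q(\kb{u_a}{u_{a'}})\bigr\|_\omega^2\leq C(1+|a-a'|^2)\,E.
 \label{eq:transfer}
\end{equation}
\end{theorem}

The proof uses no property of \(\omega\) other than translation
invariance, and all thresholds on \(M\) in it are independent of the
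state.

\subsection{Density fluctuations at bounded momenta}

\begin{lemma}
\label{lem:bounded-momenta}
For every \(R<\infty\) there are \(C_R\) and \(M_R\) such that
\(\int_{|q|\leq R}s(q)\dM q\leq C_RE\) for \(M\geq M_R\).
\end{lemma}

\begin{proof}
Call a point of \(\R^2\) \emph{controlled} if it has a neighbourhood
\(O\) such that \(\int_Os\dM q\leq C_OE\) for \(M\geq M_O\).  By
compactness, it suffices to show that every point is controlled.  By
\eqref{eq:assumption}, \eqref{eq:energy-sum}, and \(s(0)=0\), there is
\(R_0>0\) such that all points with \(|q|<R_0\) are controlled.

Let \(k_1,k_2\) be controlled, with \(\sigma(k_1,k_2)\ne0\).  We claim
that \(k_1+k_2\) is controlled.  Choose \(0\leq\phi_i\in C_c^\infty\)
with \(\phi_i(k_i)>0\), supported in the corresponding neighbourhoods.
Take the supports so small that \(\sigma\) has a fixed sign on their
product.  Put \(A_i=\Op(\phi_i)\).  Then \(\|Q(A_i)\|\) is bounded by
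Lemma~\ref{lem:coherent}, and \(\|Q(A_i)\|_\omega^2\) is at most a
constant times \(E\) by \eqref{eq:plancherel}.  Therefore
\begin{equation}
 \|Q([A_1,A_2])\|_\omega
 \leq\|Q(A_1)\|\|Q(A_2)\|_\omega+\|Q(A_2)\|\|Q(A_1)\|_\omega
 \leq C_{\phi_1,\phi_2}\sqrt E.
 \label{eq:commutator-control}
\end{equation}
On the other hand, \([A_1,A_2]=\Op(\psi_M)\), where
\[
 \psi_M(q)=\ii\int\phi_1(p)\phi_2(q-p)\sigma(p,q-p)\dM p.
\]
The integrand has a fixed sign.  Hence \(|\psi_M|\) is bounded away from
zero on a fixed neighbourhood of \(k_1+k_2\) once \(M\) is large.  The
claim follows from \eqref{eq:plancherel} and
\eqref{eq:commutator-control}.

Suppose now that all points with \(|q|<R\) are controlled, and let
\(0<|q|<R+R_0\).  The set of \(k\) with \(|k|<R_0\) and \(|q-k|<R\) is
open and nonempty.  The function \(\sigma(q-k,k)=2\sin(q\wedge k/2)\)
does not vanish identically on it.  By the claim, \(q\) is controlled.
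Induction on \(R\in\{R_0,2R_0,\ldots\}\) finishes the proof.
\end{proof}

\subsection{Moving a coherent state by reflections}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put
\[
 d(a):=\|Q(\kb{u}{u_a})\|_\omega,\qquad d_*:=\max_{|a|\leq1}d(a).
\]
By translation invariance, the left-hand side of \eqref{eq:transfer}
equals \(d(a'-a)^2\).  We first show that
\begin{equation}
 d(a)\leq C(1+|a|)\,d_*.
 \label{eq:linear-growth}
\end{equation}
Let \(|a'-a|\leq1\).  Choose \(\theta\) of modulus one such that
\(\langle u_a,\theta u_{a'}\rangle\) is real and nonpositive, and set
\[
 y:=\frac{u_a-\theta u_{a'}}{\|u_a-\theta u_{a'}\|},\qquad
 W:=I-2\kb{y}{y}=e^{\ii\pi\kb{y}{y}}.
\]
The denominator is at least \(\sqrt2\), and \(Wu_a=\theta u_{a'}\).
Expanding \(y\) gives
\[
 \|Q(\kb{y}{y})\|_\omega\leq2d_*,\qquad
 \|Q(\kb{y}{u_{a'}})\|_\omega\leq\sqrt2\,d_*.
\]
The first bound and \(|e^{\ii x}-1|\leq|x|\) imply
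\(\|\cR(W)^*-I\|_\omega\leq2\pi d_*\).  For \(B=\kb{u}{u_a}\), we have
\(\|Q(B)\|\leq2\), and thus
\[
 \|Q(WBW^*)\|_\omega=\|Q(B)\cR(W)^*\|_\omega\leq d(a)+4\pi d_*.
\]
Since
\(WBW^*=\bar\theta\bigl(\kb{u}{u_{a'}}
-2\langle y,u\rangle\kb{y}{u_{a'}}\bigr)\), we conclude that
\[
 d(a')\leq d(a)+(4\pi+2\sqrt2)\,d_*.
\]
If \(L\) is large, every \(a\in\Lambda\) is reached from the origin in at
most \(C(1+|a|)\) steps of length at most one.  This proves
\eqref{eq:linear-growth}.

It remains to bound \(d_*\).  By \eqref{eq:plancherel} and periodicity,
\begin{equation}
 d(a)^2=\int_{\cB}\gamma(q)^2s(q-a)\dM q.
 \label{eq:d-as-average}
\end{equation}
As \(\gamma\geq c\) on the unit disc, \eqref{eq:linear-growth} yields
\(\int_{|q-a|\leq1}s\dM q\leq C(1+|a|)^2d_*^2\) for all \(a\in\Lambda\).
Now take \(|a|\leq1\) in \eqref{eq:d-as-average} and split the integral
at \(|q|=R\).  Apply Lemma~\ref{lem:bounded-momenta} to the inner part.
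Cover the outer part by unit discs and use the Gaussian decay of
\(\gamma\).  The result is
\[
 d_*^2\leq C_{R+1}E+Ce^{-R}d_*^2.
\]
Fix \(R\) with \(Ce^{-R}\leq1/2\).  Then \(d_*^2\leq CE\), and
\eqref{eq:linear-growth} gives \eqref{eq:transfer}.
\end{proof}

\subsection{The total spin of a smeared block}

We describe a block of length \(\ell\) by an average of coherent-state
projections.  Fix a Schwartz function \(g\geq0\) with
\(\int g=2\pi\) whose Fourier transform is supported in the unit disc.
For \(\ell\geq1\), put \(g_\ell(a)=\ell^{-2}g(a/\ell)\) and
\[
 A_\ell:=\int g_\ell(a)\kb{u_a}{u_a}\dM a.
\]
By \eqref{eq:weyl},
\(|\widehat A_\ell(q)|=\gamma(q)\,|\int g_\ell(a)e^{\ii a\wedge q}\dM a|\).
For \(q\in\cB\) and \(L>2\), Poisson summation allows us to replace
\(d_Ma\) in this integral by \(da/(2\pi)\).  Thus, for large \(M\),
\begin{equation}
 \tr A_\ell=1,\qquad
 |\widehat A_\ell(q)|\leq\1_{\{|q|\leq1/\ell\}}\quad(q\in\cB),\qquad
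 \|A_\ell\|_2^2\leq\|A_\ell\|\leq\ell^{-2}.
 \label{eq:block-properties}
\end{equation}
Define
\[
 X:=S(A_\ell),\qquad
 \nu:=\tfrac12(\Ne+\Nh)(A_\ell),\qquad
 \nu':=\tfrac12(\Ne+\Nh)(A_\ell^2).
\]
The operator \(\nu\) is the fraction of reversed spins in the block.  It
satisfies \(0\leq\nu\leq1\) and \(\omega(\nu)=\rho\), and it commutes
with \(\nu'\geq0\).

\begin{lemma}
\label{lem:block}
For \(\ell\geq1\) and large \(M\),
\begin{align}
 \omega\bigl(\nu(1-\nu)\bigr)
 &\leq\int_{|q|\leq1/\ell}n(q)\dM q+C\ell^2E,
 \label{eq:block-first}\\
 \|\nu(1-\nu)\|_\omega^2&\leq2\|X^*X\|_\omega^2+C\ell^2E.
 \label{eq:block-second}
\end{align}
\end{lemma}

\begin{proof}
Let \((w_i)\) be an orthonormal eigenbasis of \(A_\ell\), with
eigenvalues \(\alpha_i\).  Put \(Q_{ij}=Q(\kb{w_i}{w_j})\), and let
\(\mathbf s_i\) be the spin operator of the orbital \(w_i\).  For
\(i\ne j\), the anticommutation relations give
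\[
 Q_{ij}^*Q_{ij}=(1+Q_{jj})-\tfrac12(1+Q_{ii})(1+Q_{jj})
 -2\,\mathbf s_i\cdot\mathbf s_j.
\]
Also \(4\mathbf s_i^2=3(1-Q_{ii}^2)\).  For all \(i,j\), therefore,
\[
 1+2\delta_{ij}-4\,\mathbf s_i\cdot\mathbf s_j
 =Q_{ij}^*Q_{ij}+Q_{ji}^*Q_{ji}+Q_{ii}Q_{jj}.
\]
Multiply by \(\alpha_i\alpha_j\) and sum.  The block spin
\(\mathbf s=\sum_i\alpha_i\mathbf s_i\) has third component
\(\frac12-\nu\) and raising operator \(X\).  By \eqref{eq:S-commutator},
\[
 4\mathbf s^2=(1-2\nu)^2+4X^*X+2\tr A_\ell^2-4\nu'.
\]
We arrive at the identity
\begin{equation}
 \nu(1-\nu)+\nu'=X^*X+\cE,\qquad
 \cE:=\frac12\sum_{i,j}\alpha_i\alpha_jQ_{ij}^*Q_{ij}
 +\frac14Q(A_\ell)^2.
 \label{eq:block-identity}
\end{equation}

The operator \(Q(\kb{w}{w'})^*Q(\kb{w}{w'})\) is a bilinear function of
\(\kb{w}{w}\) and \(\kb{w'}{w'}\).  In the double sum we may thus replace
the spectral decomposition of \(A_\ell\) by its defining integral.
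Theorem~\ref{thm:transfer} then gives
\[
 \omega(\cE)\leq\frac12\iint g_\ell(a)g_\ell(a')\,d(a'-a)^2\dM a\dM a'
 +\frac14d(0)^2\leq C\ell^2E.
\]
Since \(0\leq\cE\leq3\), also \(\|\cE\|_\omega^2\leq C\ell^2E\).  The
expectation of \eqref{eq:block-identity}, together with
\eqref{eq:plancherel} and \eqref{eq:block-properties}, gives
\eqref{eq:block-first}.  The two terms on the left of
\eqref{eq:block-identity} are nonnegative and commute.  Hence
\(\|\nu(1-\nu)\|_\omega\leq\|X^*X+\cE\|_\omega\), which proves
\eqref{eq:block-second}.
\end{proof}

\section{Determinant positivity and a priori bounds}
\label{sec:positivity}

Lemma~\ref{lem:block} does not distinguish a block with \(\nu\) near zero
from one with \(\nu\) near one.  To exclude the second case, and to bound
products of two magnon operators, we write the Gibbs state as a positive
average of quasi-free functionals.  We then deduce that the energy per
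electron is \(O(\beta^{-2})\).

\subsection{A positive average of quasi-free functionals}

\begin{proposition}
\label{prop:domination}
For all \(M\) and all \(\beta,b>0\), one has \(m>0\) and
\begin{equation}
 n(q)\leq m\,\nB(b),\qquad q\in\Lambda.
 \label{eq:two-point-domination}
\end{equation}
For all operators \(F,B\) on \(\fh\),
\begin{equation}
 \|S(F)^*S(B)\|_\omega
 \leq C\kappa\,\|B\|_1\bigl(\sqrt\rho\,\|F\|_2+\|F\|\bigr).
 \label{eq:four-point-domination}
\end{equation}
For every operator \(A\) on \(\fh\) with \(0\leq A\leq b\),
\begin{equation}
 \omega\bigl(e^{\Ne(A)+\Nh(A)}\bigr)\leq e^{\tr A}.
 \label{eq:exponential-domination}
\end{equation}
\end{proposition}

\begin{proof}
We work in the full fermionic Fock space.  The convex hull of the
operators \(\cR(U)\) is compact and closed under multiplication.  It
contains the projection \(P\) onto \(\cH_M\), which is the average of
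\(\cR(e^{\ii\theta}I)\) over \(\theta\).  For self-adjoint \(Y\) it
contains \(e^{-Q(Y)^2}\), which is a Gaussian average of
\(\cR(e^{\ii\xi Y})\) over \(\xi\in\R\).  Since \(v\) is even,
\[
 H=\frac1{2L^2}\sum_{q}v(q)
 \bigl[Q(\operatorname{Re}T_q)^2+Q(\operatorname{Im}T_q)^2\bigr],
\]
and only finitely many different squares occur.  By the Lie--Trotter
formula there is a probability measure \(\mathsf p\) on the unitary group
with \(e^{-\beta H}P=\int\cR(U)\,\mathsf p(dU)\).

Put \(z=e^{-b/2}<1\).  On \(\cH_M\) one has
\(e^{-bN_\dn}=z^{\Ne(I)+\Nh(I)}\).  Furthermore,
\[
 \cR(U)z^{\Ne(I)+\Nh(I)}=z^M(\det U)^{-1}\,\Gamma(z^{-1}U\oplus zU),
\]
where the two summands act on up and down spins.  The trace of this
operator is
\[
 z^M(\det U)^{-1}\det(I+z^{-1}U)\det(I+zU)=|\det(I+zU)|^2>0.
\]
Let \(\Ex\) be expectation in the probability measure proportional to
\(|\det(I+zU)|^2\,\mathsf p(dU)\).  We have shown that
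\[
 \omega=\Ex\,\omega_U,\qquad
 \omega_U(\,\cdot\,):=
 \frac{\Tr[\Gamma(z^{-1}U\oplus zU)\,\cdot\,]}
 {\Tr\Gamma(z^{-1}U\oplus zU)}.
\]
The functional \(\omega_U\) need not be positive, but it obeys Wick's
rule.  Its contractions are diagonal in the spin, and they are determined
by
\[
 \omega_U(c_{j\dn}^*c_{i\dn})=G_{ij},\qquad
 \omega_U(c_{i\up}c_{j\up}^*)=(G^*)_{ij},\qquad
 G:=zU(I+zU)^{-1}.
\]
Here we used \((I+z^{-1}U)^{-1}=G^*\).  Unitarity of \(U\) also gives
\begin{equation}
 \|G\|\leq\frac z{1-z}\leq\frac2b,\qquad
 G^*G=GG^*=\nB(b)\,(I-G-G^*).
 \label{eq:ward}
\end{equation}

Wick's rule yields \(\omega_U(S(F)^*S(F))=\tr(F^*G^*FG)\).  Since
\(\Ex\tr G=M\rho\), Cauchy--Schwarz and \eqref{eq:ward} imply
\[
 Mn(q)=\Ex\tr(T_q^*G^*T_qG)\leq\Ex\tr G^*G=Mm\,\nB(b).
\]
This is \eqref{eq:two-point-domination}, and it shows that \(m>0\).  For
a unit vector \(w\), put \(G_{ww}=\langle w,Gw\rangle\).  The choice
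\(F=\kb{w}{w}\) and \eqref{eq:one-magnon-bound} give
\begin{equation}
 \Ex|G_{ww}|^2\leq\rho.
 \label{eq:diagonal-green}
\end{equation}

By the singular value decomposition, it suffices to prove
\eqref{eq:four-point-domination} for \(B=\kb{w'}{w}\) with unit vectors
\(w,w'\).  Applying Wick's rule to the four operators of each spin, we
obtain
\begin{equation}
 \omega_U\bigl(S(B)^*S(F)^*S(F)S(B)\bigr)
 =\tr\bigl(F^*G_{[w']}^*FG_{[w]}\bigr),\qquad
 G_{[w]}:=G_{ww}G-G\kb{w}{w}G.
 \label{eq:wick-four}
\end{equation}
By \eqref{eq:ward},
\(\|Gw\|^2=\|G^*w\|^2\leq b^{-1}(1+2|G_{ww}|)\).  Both
\(\|FG_{[w]}\|_2\) and \(\|G_{[w]}F\|_2\) are therefore at most
\[
 \frac2b\,|G_{ww}|\,\|F\|_2+\frac1b\,(1+2|G_{ww}|)\,\|F\|.
\]
Apply Cauchy--Schwarz to the trace in \eqref{eq:wick-four} and then to
\(\Ex\).  With \eqref{eq:diagonal-green}, this gives
\[
 \|S(F)S(B)\|_\omega^2\leq Cb^{-2}\bigl(\rho\|F\|_2^2+\|F\|^2\bigr).
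\]
By \eqref{eq:S-commutator}, \(S(F)S(F)^*\leq S(F)^*S(F)+\|F\|_2^2\).
Hence
\(\|S(F)^*S(B)\|_\omega^2\leq\|S(F)S(B)\|_\omega^2+\rho\|F\|_2^2\), and
\eqref{eq:four-point-domination} follows.

For the last assertion put \(J=e^A-I\), so that \(0\leq\nB(b)J\leq I\).
The exponential in \eqref{eq:exponential-domination} equals
\(e^{\tr A}\Gamma(e^{-A}\oplus e^A)\).  Thus
\[
 \omega_U\bigl(e^{\Ne(A)+\Nh(A)}\bigr)
 =\frac{\det(e^A+z^{-1}U)}{\det(I+z^{-1}U)}\,
 \frac{\det(I+zUe^A)}{\det(I+zU)}
 =|\det(I+GJ)|^2.
\]
Let \(Jw_i=\zeta_iw_i\) with \((w_i)\) orthonormal.  The numbers
\(\xi_i=\langle w_i,(I-G-G^*)w_i\rangle\) are nonnegative by
\eqref{eq:ward}, and
\[
 \|(I+GJ)w_i\|^2=1+\zeta_i(1-\xi_i)+\zeta_i^2\nB(b)\xi_i
 \leq1+\zeta_i.
\]
Hadamard's inequality gives \(|\det(I+GJ)|^2\leq\det(I+J)=e^{\tr A}\) for
every \(U\).  Averaging proves \eqref{eq:exponential-domination}.
\end{proof}

In view of \eqref{eq:block-properties}, we may take \(A=b\ell^2A_\ell\)
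in \eqref{eq:exponential-domination}.  Then
\(\omega(e^{2b\ell^2\nu})\leq e^{b\ell^2}\), and Markov's inequality
gives
\begin{equation}
 \omega\bigl(\1_{\{\nu>3/4\}}\bigr)\leq e^{-b\ell^2/2}.
 \label{eq:no-reversed-block}
\end{equation}

\subsection{The order of magnitude of the energy}

Write \(p_M(\beta,b):=M^{-1}\log Z\) for the pressure, regarded as a
function of \(\beta>0\) and \(b\geq0\).  It is convex in \(\beta\), and
\(\partial_\beta p_M=-E\), \(\partial_bp_M=-\rho\).  The polarized state
gives \(Z\geq1\).  Dropping \(H\) and enlarging the trace to the Fock
space gives \(Z\leq\Tr z^{\Ne(I)+\Nh(I)}=(1+z)^{2M}\).  Therefore
\begin{equation}
 0\leq p_M(\beta,b)=\int_b^\infty\rho(\beta,b')\,db'\leq2e^{-b/2}.
 \label{eq:pressure-integral}
\end{equation}

\begin{proposition}
\label{prop:a-priori}
For \(\beta\geq3\), \(b>0\), and large \(M\),
\begin{equation}
 E\leq C\beta^{-2},\qquad
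 \rho\leq C\bigl(\beta^{-1}b^{-1/2}+\beta^{-2}\bigr).
 \label{eq:a-priori}
\end{equation}
\end{proposition}

\begin{proof}
We have \(\nu\leq4\nu(1-\nu)+\1_{\{\nu>3/4\}}\).  For \(\ell\geq2\),
\[
 e^{-b\ell^2/2}\leq\frac4{b\ell^2}\,e^{-b}\leq\frac{4\nB(b)}{\ell^2}.
\]
Equations \eqref{eq:block-first}, \eqref{eq:two-point-domination}, and
\eqref{eq:no-reversed-block} thus give, for large \(M\),
\begin{equation}
 \rho\leq C\bigl(\nB(b)\ell^{-2}+\ell^2E\bigr).
 \label{eq:rough-density}
\end{equation}

Set \(y(\beta):=1+\beta\limsup_Mp_M(\beta,0)\).  By convexity and
\eqref{eq:pressure-integral}, for large \(M\),
\[
 E\leq\frac2\beta\bigl(p_M(\beta/2,b)-p_M(\beta,b)\bigr)
 \leq\frac2\beta\,p_M(\beta/2,0)
 \leq\frac{4y(\beta/2)}{\beta^2}=:E_*.
\]
The choice \(\ell^2=4+(\nB(b)/E_*)^{1/2}\) in \eqref{eq:rough-density}
yields
\begin{equation}
 \rho\leq C\bigl(\sqrt{E_*\nB(b)}+E_*\bigr).
 \label{eq:density-by-energy}
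\end{equation}
The function \(\sqrt{\nB}\) is integrable on \((0,\infty)\).  Integrate
\eqref{eq:density-by-energy} over \(0<b\leq4\log\beta\), using the
reverse Fatou lemma and \(\rho\leq1\).  By \eqref{eq:pressure-integral},
larger \(b\) contribute at most \(2\beta^{-2}\) to the pressure.  We
obtain
\[
 y(\beta)\leq3+C\sqrt{y(\beta/2)}+C\,\frac{\log\beta}\beta\,y(\beta/2).
\]
For all sufficiently large \(\beta\), the right-hand side is at most
\(C+\frac12y(\beta/2)\).  Since \(y(\beta)\leq1+2\beta\) is locally
bounded, iteration shows that \(y\) is bounded.  Thus
\(E_*\leq C\beta^{-2}\).  The bound on \(\rho\) follows from
\eqref{eq:density-by-energy} and \(\nB(b)\leq1/b\).
\end{proof}

The singularity \(b^{-1/2}\) in \eqref{eq:a-priori} is integrable.  This
is what will allow us to reach zero field.

\section{From interaction control to the ideal Bose gas}
\label{sec:bose-gas}

We now compare \(\rho\) with the density of free magnons,
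\begin{equation}
 \rho_0=\rho_0(\beta,b)
 :=\int_{\R^2}\nB(\beta D|q|^2+b)\,\frac{dq}{2\pi}
 =-\frac{\log(1-e^{-b})}{2\beta D}.
 \label{eq:free-density}
\end{equation}
We first estimate \(r\) at long wavelengths.  Lemma~\ref{lem:balance}
then determines the momentum distribution, and Lemma~\ref{lem:block}
converts it into the density of reversed spins.  Throughout this section,
\(\beta\geq3\).

\subsection{The interaction term at long wavelengths}

\begin{proposition}
\label{prop:interaction}
For \(\ell\geq4\), \(h\geq\beta^{-2}\), and large \(M\),
\begin{equation}
 \int_{|q|\leq1/\ell}\frac{|r(q)|}{|q|^2+h}\dM q
 \leq C\,\frac{\rho}{\ell^2}
 +C\kappa\sqrt E\left(\sqrt{\rho\log\beta}+\frac1\ell\right).
 \label{eq:interaction-bound}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:r1-bound}, the contribution of \(r_1\) is at most
\(C\rho\ell^{-2}\).  To treat \(r_2\), partition \(\R^2\) into unit
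squares \(\Delta\).  Let \(\alpha\) be supported in one such square, and
let \(\phi\) be supported in the unit disc.  We claim that
\begin{equation}
 \left|\iint\alpha(p)\phi(q)\tau(p,q)\dM p\dM q\right|
 \leq C\kappa\left(\int|\alpha|^2s\dM p\right)^{1/2}
 \bigl(\sqrt\rho\,\|\phi\|_{L^2}+\|\phi\|_{L^1}\bigr).
 \label{eq:trilinear}
\end{equation}
Fix \(\chi\in C_c^\infty(\R^2)\) equal to one on the disc of radius
\(3\).  Choose \(a\in2\Lambda\cap\Delta\), and put
\(B=\Op(\chi(\cdot-a))\).  Then \(\|B\|_1\leq C\) by
Lemma~\ref{lem:coherent}.  The expectation \(\omega(Q_p^*S_q^*S_k)\)
vanishes unless \(k-p-q\in L\Z^2\).  For \(p\in\Delta\), \(|q|\leq1\),
and large \(L\), the only such \(k\) in the support of \(\chi(\cdot-a)\)
is \(k=p+q\), and \(\chi(p+q-a)=1\).  Hence the double integral in
\eqref{eq:trilinear} equals
\[
 \omega\bigl(Q(\Op\bar\alpha)^*\,S(\Op\bar\phi)^*\,S(B)\bigr).
\]
Cauchy--Schwarz, \eqref{eq:plancherel}, and
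\eqref{eq:four-point-domination} now give \eqref{eq:trilinear}.

Put
\[
 \psi(q):=\frac{\operatorname{sgn}r_2(q)}{|q|^2+h}\,
 \1_{\{|q|\leq1/\ell\}}.
\]
We have to bound \(\int\psi r_2\dM q\).  The variables in \(\sigma\) are
separated by its power series,
\[
 \sigma(p,q)=\sum_{j\geq1}\sum_{i=0}^j
 c_{ij}\,p_1^ip_2^{j-i}\,q_2^iq_1^{j-i},\qquad
 \sum_{i=0}^j|c_{ij}|\leq\frac2{j!}.
\]
Apply \eqref{eq:trilinear} with
\(\alpha=v(p)p_1^ip_2^{j-i}\1_\Delta\) and
\(\phi=\psi(q)q_2^iq_1^{j-i}\).  Let \(R_\Delta=1+\sup_\Delta|p|\).
Since \(j\geq1\), the factor \(|p|^{2j}\) removes the Coulomb
singularity.  Thus \eqref{eq:assumption} and \eqref{eq:energy-sum} give
\[
 \int|\alpha|^2s\dM p\leq4\pi E\sup_{p\in\Delta}v(p)|p|^{2j}
 \leq CE\,R_\Delta^{2j}e^{-R_\Delta}.
\]
Moreover, \(|\phi(q)|\leq4^{1-j}|q|/(|q|^2+h)\) on \(|q|\leq1/\ell\).
For large \(M\), it follows that
\[
 \|\phi\|_{L^1}\leq C4^{-j}\ell^{-1},\qquad
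 \|\phi\|_{L^2}\leq C4^{-j}\sqrt{\log(2+1/h)}
 \leq C4^{-j}\sqrt{\log\beta}.
\]
It remains to sum over \(i\), \(j\), and \(\Delta\).  The sum is finite
because
\[
 \sum_\Delta\sum_{j\geq1}\frac{(R_\Delta/4)^j}{j!}\,e^{-R_\Delta/2}
 \leq\sum_\Delta e^{-R_\Delta/4}\leq C.
\]
This proves \eqref{eq:interaction-bound}.
\end{proof}

\subsection{The density of reversed spins}

The lower bound on \(\rho\) involves only \(r_1\) and holds in every
positive field.

\begin{proposition}
\label{prop:density-lower}
For every \(b>0\),
\begin{equation}
 \liminf_{M\to\infty}\rho\geq\rho_0-C\rho_0^2-C\beta^{-2}e^{-b}.
 \label{eq:density-lower}
\end{equation}
\end{proposition}

\begin{proof}
Since \(m>0\), we can solve \eqref{eq:balance-lower} for \(n\).  With
\eqref{eq:r1-bound}, this gives
\begin{equation}
 n(q)\geq m\,\nB\bigl(\lambda(q)+C\beta\rho|q|^2/m\bigr).
 \label{eq:occupation-lower}
\end{equation}
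Pass to a subsequence along which \(\rho\) tends to its lower limit
\(\rho_*\).  If \(\rho_*\geq\min\{\rho_0,1/4\}\), then
\(\rho_*\geq\rho_0-\rho_0^2\) and we are done.  Otherwise \(m\geq1/2\)
eventually.  Insert \eqref{eq:occupation-lower} in the first inequality
of \eqref{eq:local-sum-rule}, restrict the integral to a disc, let
\(M\to\infty\), and then enlarge the disc.  As
\(\varepsilon(q)\leq D|q|^2\), we obtain
\[
 \rho_*\geq(1-2\rho_*)\int_{\R^2}e^{-|q|^2/2}\,
 \nB\bigl(\beta(D+C\rho_*)|q|^2+b\bigr)\frac{dq}{2\pi}.
\]
Use \(e^{-|q|^2/2}\geq1-|q|^2/2\) and
\(\nB(x+b)\leq e^{-b}\nB(x)\).  Then
\[
 \rho_*\geq\frac{(1-2\rho_*)D}{D+C\rho_*}\,\rho_0-C\beta^{-2}e^{-b}.
\]
Since \(\rho_*<\rho_0\), this implies \eqref{eq:density-lower}.
\end{proof}

For the upper bound, the small parameter is
\begin{equation}
 \delta:=\kappa^{2/3}\beta^{-1/3}\log\beta.
 \label{eq:delta}
\end{equation}

\begin{proposition}
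\label{prop:density-upper}
There is \(\delta_0>0\), depending only on \(v\), such that for
\(\delta\leq\delta_0\) and large \(M\),
\begin{equation}
 \rho\leq\rho_0+C\delta\bigl(\beta^{-1}+\rho_0\bigr).
 \label{eq:density-upper}
\end{equation}
\end{proposition}

\begin{proof}
We begin with a single momentum.  Put
\(\Phi(x)=\lambda x-x\log(1+1/x)\).  As \(m\leq1\), inequality
\eqref{eq:balance-upper} gives \(\Phi(n)\leq\beta|r|\).  The function
\(\Phi\) is convex, vanishes at \(\nB(\lambda)\), and has slope
\(1-e^{-\lambda}\geq\lambda/(1+\lambda)\) there.  Hence
\begin{equation}
 n\leq\nB(\lambda)+(1+\lambda)\,\frac{\beta|r|}\lambda.
 \label{eq:occupation-upper}
\end{equation}
We use this when \(\lambda\leq4\log\beta\).  If \(\lambda>4\log\beta\),
then either \(n\leq\nB(\lambda/2)\leq2\beta^{-2}\), or
\(\log(1+1/n)\leq\lambda/2\).  In the second case
\(\Phi(n)\geq\lambda n/2\).  In all cases, therefore,
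\begin{equation}
 n\leq\nB(\lambda)+2\beta^{-2}+5\log\beta\,\frac{\beta|r|}\lambda.
 \label{eq:occupation-uniform}
\end{equation}

Choose \(\ell=(\kappa\beta)^{1/3}\).  If \(\delta_0\) is small enough,
then \(\beta\) and \(\ell\) are large, \(h\geq\beta^{-3/2}\), and
\(\varepsilon(q)\geq D|q|^2/2\) for \(|q|\leq1/\ell\).  On this disc,
\(\lambda(q)\geq c\beta(|q|^2+h)\) for large \(M\).  By
\eqref{eq:dispersion} and the convexity of \(\nB\),
\[
 \lim_{M\to\infty}\int_{|q|\leq1/\ell}\nB(\lambda(q))\dM q
 \leq\rho_0+C\beta\int_{\R^2}|q|^4
 \bigl|\nB'(\beta D|q|^2/2)\bigr|\,dq
 \leq\rho_0+C\beta^{-2}.
\]
Integrate \eqref{eq:occupation-uniform}, and apply
Propositions~\ref{prop:a-priori} and~\ref{prop:interaction}.  This gives
\begin{equation}
 \int_{|q|\leq1/\ell}n\dM q
 \leq\rho_0+C\beta^{-2}+C\log\beta
 \left[\frac\rho{\ell^2}+\frac\kappa\beta
 \left(\sqrt{\rho\log\beta}+\frac1\ell\right)\right].
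 \label{eq:slow-magnons}
\end{equation}

Next, write \(\rho=\omega(\nu(1-\nu))+\omega(\nu^2)\).  The first term is
bounded by \eqref{eq:block-first} and \eqref{eq:slow-magnons}.  For the
second, use
\[
 \nu^2\leq16\,\nu^2(1-\nu)^2+\1_{\{\nu>3/4\}}.
\]
Taking \(F=B=A_\ell\) in \eqref{eq:four-point-domination} gives
\(\|X^*X\|_\omega\leq C\kappa(\sqrt\rho\,\ell^{-1}+\ell^{-2})\).  Also,
\(e^{-b\ell^2/2}\leq8\kappa^2\ell^{-4}\).  By \eqref{eq:block-second} and
\eqref{eq:no-reversed-block},
\begin{equation}
 \omega(\nu^2)\leq C\left(\frac{\kappa^2\rho}{\ell^2}
 +\frac{\kappa^2}{\ell^4}+\frac{\ell^2}{\beta^2}\right).
 \label{eq:second-moment}
\end{equation}

With \(\eta=\delta/\log\beta\), our choice of \(\ell\) makes
\[
 \frac{\ell^2}{\beta^2}=\frac{\kappa^2}{\ell^4}
 =\frac\kappa{\beta\ell}=\frac\eta\beta,\qquad
 \frac{\kappa^2}{\ell^2}=\eta^2,\qquad
 \frac\kappa\beta\sqrt\rho\,(\log\beta)^{3/2}
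 =\delta^{3/2}\sqrt{\frac\rho\beta}\leq\frac\delta\beta+\delta^2\rho.
\]
Collecting the terms, we find
\(\rho\leq\rho_0+C\delta\beta^{-1}+C\delta^2\rho\).  For small
\(\delta_0\), the last term can be moved to the left, which proves
\eqref{eq:density-upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polarization}]
The assumptions on \(h\) imply that \(\delta\to0\), that
\(\rho_0\to0\), and that \(\beta\rho_0\) stays bounded away from zero.
By Propositions~\ref{prop:density-lower} and~\ref{prop:density-upper},
\(\limsup_M|\rho/\rho_0-1|\to0\).  Since \(m_M=1-2\rho\), this is
\eqref{eq:main-polarization}.
\end{proof}

\subsection{Integration in the field and a remainder}

Theorem~\ref{thm:free-energy} is contained in the following statement.

\begin{corollary}[Free energy with a remainder]
\label{cor:remainder}
There are constants \(C\) and \(\beta_0\), depending only on \(v\), with
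the following property.  For \(\beta\geq\beta_0\) and \(h\geq0\), every
limit point \(f\) of \(f_M(\beta,h)\) as \(M\to\infty\) satisfies
\begin{equation}
 -C\beta^{-1/4}(\log\beta)^{3/4}
 \leq\beta^2f+\frac{\Li(e^{-\beta h})}{2D}\leq C\beta^{-1}.
 \label{eq:remainder}
\end{equation}
\end{corollary}

\begin{proof}
We have \(p_M=-\beta f_M\).  For \(b\geq0\), put
\[
 p_0(\beta,b):=\int_b^\infty\rho_0(\beta,b')\,db'
 =\frac{\Li(e^{-b})}{2\beta D}.
\]
The error terms in \eqref{eq:density-lower} have integral at most
\(C\beta^{-2}\) over \((0,\infty)\).  By \eqref{eq:pressure-integral} and
Fatou's lemma, \(\liminf_Mp_M\geq p_0-C\beta^{-2}\).  This is the second
inequality in \eqref{eq:remainder}.

For the first inequality, set
\[
 b_0:=2\delta_0^{-3/2}\beta^{-1/2}(\log\beta)^{3/2},\qquad
 b_1:=4\log\beta.
\]
If \(\beta_0\) is large, then \(b_0\leq1\), and \(\delta\leq\delta_0\)
at every field value \(b'\geq b_0\).  Split the integral in
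\eqref{eq:pressure-integral} according to whether \(b'\) lies in
\((0,b_0)\), \([b_0,b_1]\), or \((b_1,\infty)\).  The last part is at
most \(p_M(\beta,b_1)\leq2\beta^{-2}\).  On the two bounded intervals we
use the reverse Fatou lemma.  By Proposition~\ref{prop:a-priori}, the
first part is at most
\[
 C\beta^{-1}b_0^{1/2}\leq C\beta^{-5/4}(\log\beta)^{3/4}.
\]
By Proposition~\ref{prop:density-upper}, the second part exceeds
\(p_0(\beta,b)\) by at most
\[
 C\beta^{-4/3}\log\beta\int_0^{b_1}(1+1/x)^{2/3}
 \bigl(1-\log(1-e^{-x})\bigr)\,dx
 \leq C\beta^{-4/3}(\log\beta)^2.
\]
Hence \(\limsup_Mp_M\leq p_0+C\beta^{-5/4}(\log\beta)^{3/4}\) for every
\(b\geq0\).  This proves \eqref{eq:remainder}, and with it
Theorem~\ref{thm:free-energy}.
\end{proof}

\subsection{The momentum distribution and the magnon dynamics}

The same estimates identify the transverse spin correlation function
\[
 \mathcal C_M(q,t):=\frac1M\,\omega\bigl(S_q^*\,
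 e^{\ii t(H+hN_\dn)}S_qe^{-\ii t(H+hN_\dn)}\bigr)
 =\int e^{-\ii tx/\beta}\,d\mu_q(x)
\]
at thermal momenta and times.  At \(t=0\) it is the momentum distribution
\(n(q)\).

\begin{theorem}[Free propagation of thermal magnons]
\label{thm:dynamics}
Fix \(b>0\) and \(0<R<\infty\), and let \(h=b/\beta\).  Then
\begin{equation}
 \lim_{\beta\to\infty}\limsup_{M\to\infty}\
 \beta\int_{|q|\leq R/\sqrt\beta}\ \sup_{|t|\leq R\beta}
 \left|\mathcal C_M(q,t)
 -\frac{e^{-\ii t(D|q|^2+h)}}{e^{\beta(D|q|^2+h)}-1}\right|\dM q=0.
 \label{eq:dynamics}
\end{equation}
\end{theorem}

\begin{proof}
In this proof constants may depend on \(b\) and \(R\).  The symbol
\(o(1)\) refers to the iterated limit in \eqref{eq:dynamics} and is
uniform on the disc \(\mathcal D=\{|q|\leq R/\sqrt\beta\}\).  The measure
\(\beta\,d_Mq\) has bounded mass on \(\mathcal D\).  There,
\(\lambda(q)=\beta D|q|^2+b+o(1)\).  By Proposition~\ref{prop:a-priori},
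\(\rho\leq C/\beta\).  Proposition~\ref{prop:interaction} with
\(\ell=\sqrt\beta/R\) therefore gives
\begin{equation}
 \beta\int_{\mathcal D}\beta|r(q)|\dM q
 \leq C\beta\int_{\mathcal D}\frac{|r(q)|}{|q|^2+h}\dM q
 \leq C\sqrt{\frac{\log\beta}\beta}.
 \label{eq:thermal-interaction}
\end{equation}
From \eqref{eq:occupation-lower} and \eqref{eq:occupation-upper},
\begin{equation}
 -o(1)\leq n-\nB(\lambda)\leq C\beta|r|.
 \label{eq:occupation-two-sided}
\end{equation}

Let \(\Theta(x)=e^x-1-x\), so that \(\Theta(x)\geq c\min\{x^2,1\}\).  The
three moments in \eqref{eq:moments}, together with \(m\leq1\), imply
\[
 \int\Theta(x-\lambda)\,d\mu_q
 =e^{-\lambda}(n+m)-n+\beta r
 \leq(1-e^{-\lambda})\bigl(\nB(\lambda)-n\bigr)+\beta|r|
 \leq o(1)+\beta|r|.
\]
The mass of \(\mu_q\) is at most \(\nB(b)\).  For \(|t|\leq R\beta\),
Cauchy--Schwarz now yields
\[
 \bigl|\mathcal C_M(q,t)-n\,e^{-\ii t\lambda/\beta}\bigr|
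 \leq C\int\min\{|x-\lambda|,1\}\,d\mu_q
 \leq C\bigl(o(1)+\beta|r|\bigr)^{1/2}.
\]
Combine this with \eqref{eq:occupation-two-sided}, integrate over
\(\mathcal D\), and apply \eqref{eq:thermal-interaction}.
\end{proof}

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0em}

\bibitem{Barrett1995}
S.~E. Barrett, G.~Dabbagh, L.~N. Pfeiffer, K.~W. West and R.~Tycko,
\newblock Optically pumped NMR evidence for finite-size skyrmions in GaAs
quantum wells near Landau level filling \(\nu=1\),
\newblock \emph{Physical Review Letters} \textbf{74} (1995), 5112.

\bibitem{Bychkov1981}
Yu.~A. Bychkov, S.~V. Iordanskii and G.~M. Eliashberg,
\newblock Two-dimensional electrons in a strong magnetic field,
\newblock \emph{JETP Letters} \textbf{33} (1981), 143.

\bibitem{CorreggiGiulianiSeiringer2015}
M.~Correggi, A.~Giuliani and R.~Seiringer,
\newblock Validity of the spin-wave approximation for the free energy of
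the Heisenberg ferromagnet,
\newblock \emph{Communications in Mathematical Physics} \textbf{339}
(2015), 279--307.

\bibitem{FannesVerbeure1977}
M.~Fannes and A.~Verbeure,
\newblock Correlation inequalities and equilibrium states,
\newblock \emph{Communications in Mathematical Physics} \textbf{55}
(1977), 125--131.

\bibitem{GirvinMacDonaldPlatzman1986}
S.~M. Girvin, A.~H. MacDonald and P.~M. Platzman,
\newblock Magneto-roton theory of collective excitations in the
fractional quantum Hall effect,
\newblock \emph{Physical Review B} \textbf{33} (1986), 2481.

\bibitem{Hirsch1985}
J.~E. Hirsch,
\newblock Two-dimensional Hubbard model: numerical simulation study,
\newblock \emph{Physical Review B} \textbf{31} (1985), 4403.

\bibitem{Ippoliti2018}
M.~Ippoliti, R.~S.~K. Mong, F.~F. Assaad and M.~P. Zaletel,
\newblock Half-filled Landau levels: a continuum and sign-free
regularization for three-dimensional quantum critical points,
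\newblock \emph{Physical Review B} \textbf{98} (2018), 235108;
arXiv:1810.00009.

\bibitem{KallinHalperin1984}
C.~Kallin and B.~I. Halperin,
\newblock Excitations from a filled Landau level in the two-dimensional
electron gas,
\newblock \emph{Physical Review B} \textbf{30} (1984), 5655.

\bibitem{KasnerMacDonald1996}
M.~Kasner and A.~H. MacDonald,
\newblock Thermodynamics of quantum Hall ferromagnets,
\newblock \emph{Physical Review Letters} \textbf{76} (1996), 3204;
arXiv:cond-mat/9510021.

\bibitem{KasnerPalaciosMacDonald}
M.~Kasner, J.~J. Palacios and A.~H. MacDonald,
\newblock Itinerant electron ferromagnetism in the quantum Hall regime,
\newblock arXiv:cond-mat/9808186 (1998).

\bibitem{Klippel2026a}
A.~Klippel,
\newblock Free-energy asymptotics of the two-dimensional quantum
Heisenberg ferromagnet,
\newblock arXiv:2608.25506 (2026).

\bibitem{Klippel2026b}
A.~Klippel,
\newblock Finite- and long-range spin-wave free-energy asymptotics for
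the two-dimensional quantum Heisenberg ferromagnet,
\newblock arXiv:2610.10736 (2026).

\bibitem{KuboKishi1990}
K.~Kubo and T.~Kishi,
\newblock Rigorous bounds on the susceptibilities of the Hubbard model,
\newblock \emph{Physical Review B} \textbf{41} (1990), 4866.

\bibitem{Lieb1989}
E.~H. Lieb,
\newblock Two theorems on the Hubbard model,
\newblock \emph{Physical Review Letters} \textbf{62} (1989), 1201.

\bibitem{NapiorkowskiSeiringer2021}
M.~Napi\'orkowski and R.~Seiringer,
\newblock Free energy asymptotics of the quantum Heisenberg spin chain,
\newblock \emph{Letters in Mathematical Physics} \textbf{111} (2021),
article no.~31.

\bibitem{OpenAI2026a}
OpenAI,
\newblock Spontaneous magnetization in the quantum Heisenberg
ferromagnet,
\newblock preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem{OpenAI2026b}
OpenAI,
\newblock Bloch's law for finite-range Heisenberg ferromagnets in three
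dimensions,
\newblock preprint (October 2026), \texttt{github.com/openai/math}.

\bibitem{ReadSachdev1995}
N.~Read and S.~Sachdev,
\newblock Continuum quantum ferromagnets at finite temperature and the
quantum Hall effect,
\newblock \emph{Physical Review Letters} \textbf{75} (1995), 3509;
arXiv:cond-mat/9507103.

\bibitem{Roepstorff1977}
G.~Roepstorff,
\newblock A stronger version of Bogoliubov's inequality and the
Heisenberg model,
\newblock \emph{Communications in Mathematical Physics} \textbf{53}
(1977), 143--150.

\bibitem{Sondhi1993}
S.~L. Sondhi, A.~Karlhede, S.~A. Kivelson and E.~H. Rezayi,
\newblock Skyrmions and the crossover from the integer to fractional
quantum Hall effect at small Zeeman energies,
\newblock \emph{Physical Review B} \textbf{47} (1993), 16419.

\bibitem{Thouless1984}
D.~J. Thouless,
\newblock Wannier functions for magnetic sub-bands,
\newblock \emph{Journal of Physics C} \textbf{17} (1984), L325.

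\bibitem{VafaWitten1984}
C.~Vafa and E.~Witten,
\newblock Restrictions on symmetry breaking in vector-like gauge
theories,
\newblock \emph{Nuclear Physics B} \textbf{234} (1984), 173--188.

\bibitem{Weingarten1983}
D.~Weingarten,
\newblock Mass inequalities for quantum chromodynamics,
\newblock \emph{Physical Review Letters} \textbf{51} (1983), 1830.

\bibitem{YoshiokaHalperinLee1983}
D.~Yoshioka, B.~I. Halperin and P.~A. Lee,
\newblock Ground state of two-dimensional electrons in strong magnetic
fields and \(1/3\) quantized Hall effect,
\newblock \emph{Physical Review Letters} \textbf{50} (1983), 1219.

\end{thebibliography}
\end{document}
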